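\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[height=9in,width=6.5in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Return probabilities on nonunimodular transitive graphs\\ via time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u_n$ be the $n$-step return probability of simple random walk on a graph with spectral radius $\rho$. Tang proved that $u_n=O(\rho^n n^{-3/2})$ whenever the graph has a closed, transitive, amenable and nonunimodular group of automorphisms. We give a short proof that uses no ballot theorem, no local limit or anti-concentration estimate, and no mass transport. It bounds the tail of the series $\sum_n u_n/\rho^n$ by reversing closed paths and stopping one martingale. The argument also covers quasi-transitive groups.
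\end{abstract}

\section{Introduction and main results}

\subsection{Decay of the return probability}

Let $G=(V,E)$ be an infinite, connected, locally finite graph, and let $p(x,y)$ be the transition probabilities of simple random walk on $G$. Put
\[
u_n(x):=p^{(n)}(x,x),\qquad \rho:=\limsup_{n\to\infty}u_n(x)^{1/n},\qquad a_n(x):=u_n(x)/\rho^n .
\]
The spectral radius $\rho$ is the same for all $x$. On a transitive graph so is $a_n(x)$, and we call it $a_n$. The notation $s_n\preceq t_n$ means that $s_n\le Ct_n$ for some constant $C$ and all $n\ge1$. The following folklore conjecture is recorded in \cite{Tang}.

\begin{conj}\label{conj}
Every transient transitive graph satisfies $a_n\preceq n^{-3/2}$.
\end{conj}

Regular trees show that the exponent cannot be improved. The conjecture holds for amenable graphs and for many free products \cite[Sections 14 and 17]{Woess}, and for hyperbolic groups \cite{Gouezel}. Tang added the following case, which includes the grandparent graphs and the Diestel--Leader graphs $DL(q,r)$ with $q\neq r$.

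\begin{theorem}[{\cite[Theorem 1.2]{Tang}}]\label{thm:main}
Let $G$ be connected and locally finite, and suppose that some closed subgroup $\Gamma$ of $\mathrm{Aut}(G)$ is transitive, amenable and nonunimodular. Then $a_n\preceq n^{-3/2}$.
\end{theorem}

The purpose of this note is to give a simpler proof of this theorem.

Tang applies a Doob transform, after which $a_n$ is itself a return probability and the height of the walker is a centered random walk on $\mathbb{R}$. The ballot theorems of Addario-Berry and Reed \cite{AR}, in their lattice and non-lattice forms, then give a first-passage estimate. A convolution turns this into a bound on the joint law of the maximal and final heights at time $n$. Finally, a count of stabilizer orbits shows that a path which has climbed to height $r$ closes up with probability at most $e^{-r}$. On continuous nonunimodular groups, the exponent $3/2$ had also been obtained from the fluctuations of a real random walk; see Le Page and Peign\'e \cite{LPP}.

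\subsection{Organization of the paper and ideas of proof}

We take from \cite{Tang} the Doob transform and the idea that coming back from height $r$ costs $e^{-r}$. The difference is that we never estimate the position or the height of the walker at a prescribed time. Write $M_n$ for the largest height reached by time $n$. The whole proof is the chain
\begin{equation}\label{eq:chain}
n\,a_{4n}\ \le\ \sum_{j\ge 2n}a_j\ \preceq\ \EE\big[e^{-M_n}\big]\ \preceq\ n^{-1/2}.
\end{equation}

The first inequality is the usual monotonicity of even return probabilities, which \cite{Tang} uses to obtain $a_n=o(1/n)$. The second is the new step. Up to reversal, a closed path of length at least $2n$ visits its highest point at a time not earlier than $n$. From there, by reversibility, the expected number of visits to the origin is at most a constant times $e^{-M_n}$. The third inequality is a classical computation with Wald's exponential martingale \cite{Wald}, which we give in full.

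Section \ref{sec:proof} proves Theorem \ref{thm:main}. Beyond textbook facts, its only input is the formula of Soardi and Woess for $\rho$, which is also the starting point of \cite{Tang}. Section \ref{sec:quasi}, which is not needed for Theorem \ref{thm:main}, treats quasi-transitive groups.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The transformed walk and its height}

Fix $o\in V$. The stabilizer $\Gamma_x$ of a vertex $x$ is compact and open. Let $m(x)\in(0,\infty)$ be its left Haar measure, normalized by $m(o)=1$. Since $\Gamma_{\gamma x}=\gamma\Gamma_x\gamma^{-1}$, we have
\begin{equation}\label{eq:modular}
m(\gamma x)=\delta(\gamma)\,m(x)\qquad(\gamma\in\Gamma,\ x\in V),
\end{equation}
where $\delta(\gamma)$ is the factor by which right translation by $\gamma^{-1}$ multiplies left Haar measure. Nonunimodularity says that the homomorphism $\delta$ is nontrivial, so $m$ is not constant. Amenability is used only through the next result.

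\begin{theorem}[Soardi and Woess {\cite[Theorem 1(b)]{SW}}]\label{thm:SW}
If a closed amenable subgroup $\Gamma$ of $\mathrm{Aut}(G)$ acts transitively, then $\rho=\sum_{y}p(x,y)\sqrt{m(y)/m(x)}$ for every $x\in V$.
\end{theorem}

The ratio $m(y)/m(x)$ is often written as the ratio $|\Gamma_yx|/|\Gamma_xy|$ of orbit sizes. By Theorem~\ref{thm:SW},
\[
q(x,y):=\frac{p(x,y)}{\rho}\sqrt{\frac{m(y)}{m(x)}}
\]
is a transition kernel, and by \eqref{eq:modular} it is $\Gamma$-invariant. Since $G$ is regular, $p$ is symmetric, and hence
\begin{equation}\label{eq:rev}
m(x)q(x,y)=m(y)q(y,x).
\end{equation}
The square roots cancel along a closed path. Thus a closed path and its reversal have the same $q$-probability, and $q^{(j)}(x,x)=a_j$.

Let $(S_i)_{i\ge0}$ be the Markov chain with kernel $q$ started at $o$. Define its height and its running maximum by
\[
Y_i:=\log m(S_i),\qquad M_n:=\max_{0\le i\le n}Y_i .
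\]
By invariance and transitivity, the increments of $(Y_i)$ are i.i.d. They take finitely many values, and they are not identically zero because $G$ is connected and $m$ is not constant. They are also centered. Indeed, $\varphi(\lambda):=\EE[e^{\lambda Y_1}]$ satisfies $\varphi(\lambda)^j\ge\PP[S_j=o]=a_j$, while $\limsup_j a_j^{1/j}=1$. So $\varphi\ge1=\varphi(0)$ on $\mathbb{R}$, and $\EE[Y_1]=\varphi'(0)=0$.

\subsection{Three estimates}

Let $g(x,y):=\sum_{j\ge0}q^{(j)}(x,y)$ and $A:=\sum_{j\ge0}a_j$. It is well known that $A$ is finite \cite[Theorem 7.8]{Woess}, but here this comes out of the first estimate at no extra cost.

\begin{lemma}\label{lem:green}
We have $A<\infty$, and $g(x,o)\le A/m(x)$ for all $x\in V$.
\end{lemma}

\begin{proof}
Let $g_N$ and $A_N$ be the corresponding sums over $j\le N$. Stopping at the first visit to $y$ shows that $g_N(x,y)\le g_N(y,y)=A_N$. By \eqref{eq:rev}, $g_N(x,o)=g_N(o,x)/m(x)$. Therefore
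\[
g_N(x,o)\le A_N\min\{1,1/m(x)\}.
\]
Conditioning on the first step now gives $A_N\le1+\theta A_N$, where $\theta:=\EE[\min\{1,e^{-Y_1}\}]$. Since $\PP[Y_1>0]>0$, we have $\theta<1$, and so $A_N\le1/(1-\theta)$. Let $N\to\infty$.
\end{proof}

\begin{lemma}\label{lem:tail}
For every $n\ge1$,
\[
\sum_{j\ge2n}a_j\le2A\,\EE\big[e^{-M_n}\big].
\]
\end{lemma}

\begin{proof}
Consider the stopping time $T:=\inf\{i\ge n\colon Y_i\ge M_n\}$, and let $j\ge2n$. A closed path of length $j$ attains its maximal height at some time in $[0,j-n]$ or in $[n,j]$, because these two intervals cover $[0,j]$. Reversing the path exchanges the two intervals and preserves its probability. If the maximal height is attained in $[n,j]$, then $T\le j$. Hence
\[
a_j\le2\,\PP[T\le j,\ S_j=o].
\]
Sum over $j\ge 2n$ and apply the strong Markov property at $T$:
\[
\sum_{j\ge2n}a_j\le2\,\EE\big[g(S_T,o);\,T<\infty\big].
\]
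On $\{T<\infty\}$, Lemma \ref{lem:green} gives $g(S_T,o)\le Ae^{-Y_T}\le Ae^{-M_n}$.
\end{proof}

The last estimate applies to $(Y_i)$. We state it for martingales so that it can be reused in Section~\ref{sec:quasi}.

\begin{lemma}\label{lem:max}
Let $(W_i)_{i\ge0}$ be a martingale with $W_0=0$, whose increments are at most $b$ in absolute value and have conditional variance at least $\sigma^2>0$. Then $W_n^*:=\max_{0\le i\le n}W_i$ satisfies $\EE[e^{-W_n^*}]\preceq n^{-1/2}$.
\end{lemma}

\begin{proof}
Put $\lambda:=n^{-1/2}$ and $c:=e^{-b}\sigma^2/2$. Since $e^u\ge1+u+e^{-b}u^2/2$ for $|u|\le b$, the process $e^{\lambda W_i}(1+c/n)^{-i}$ is a submartingale. Given $r\ge0$, stop it at $\tau:=n\wedge\inf\{i\colon W_i>r\}$. We always have $W_\tau\le r+b$. On $\{W_n^*\le r\}$ we have $\tau=n$, and $(1+c/n)^{-n}\le1/(1+c)$. Optional stopping therefore gives
\[
1\le e^{\lambda(r+b)}\Big(1-\frac{c}{1+c}\,\PP[W_n^*\le r]\Big).
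\]
Using $1-e^{-t}\le t$, we get $\PP[W_n^*\le r]\le(1+c^{-1})(r+b)\,n^{-1/2}$. Thus
\[
\EE\big[e^{-W_n^*}\big]=\int_0^\infty\PP[W_n^*\le r]\,e^{-r}\,dr\le(1+c^{-1})(1+b)\,n^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By \eqref{eq:rev} and Jensen's inequality, the transition operator $Q$ of $q$ is a self-adjoint contraction of $\ell^2(V,m)$. So for $N\ge2k$,
\[
a_N=\big\langle Q^{N-2k}Q^k\mathbf{1}_o,\,Q^k\mathbf{1}_o\big\rangle\le\|Q^k\mathbf{1}_o\|^2=a_{2k}.
\]
Given $N\ge4$, put $n:=\lfloor N/4\rfloor$. By Lemmas \ref{lem:tail} and \ref{lem:max},
\begin{equation}\label{eq:final}
n\,a_N\le\sum_{k=n}^{2n}a_{2k}\le2A\,\EE\big[e^{-M_n}\big]\preceq n^{-1/2}.
\end{equation}
Hence $a_N\preceq N^{-3/2}$. \qed

\section{Extension to quasi-transitive graphs}\label{sec:quasi}

A group $\Gamma$ is quasi-transitive if it has finitely many orbits on $V$. To handle this case, \cite{Tang} proves a ballot theorem for additive functionals of finite Markov chains. With the argument above, it is enough to add a bounded function to the height.

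\begin{theorem}[{\cite[Theorem 4.1]{Tang}}]\label{thm:quasi}
Let $G$ be connected and locally finite, and suppose that some closed subgroup $\Gamma$ of $\mathrm{Aut}(G)$ is quasi-transitive, amenable and nonunimodular. Then $a_n(o)\preceq n^{-3/2}$ for every $o\in V$.
\end{theorem}

Define $m$ as before. Let $O_1,\dots,O_L$ be the orbits and $d_x$ the degree of $x$. In place of Theorem~\ref{thm:SW} we use a theorem of Saloff-Coste and Woess \cite[Theorem 1(b)]{SCW}: for amenable $\Gamma$, the Perron eigenvalue of the irreducible matrix
\[
B(i,j):=\sum_{y\in O_j,\ y\sim x}\frac{1}{\sqrt{d_xd_y}}\sqrt{\frac{m(y)}{m(x)}}\qquad(x\in O_i)
\]
equals $\rho$. Let $v$ be a positive right eigenvector for this eigenvalue, regarded as a $\Gamma$-invariant function on $V$ and scaled so that $v(o)=1$. Following \cite{Tang}, put
\[
\pi:=v^2m,\qquad q(x,y):=\frac{\mathbf{1}_{\{x\sim y\}}}{\rho\sqrt{d_xd_y}}\sqrt{\frac{\pi(y)}{\pi(x)}} .
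\]
Then $q$ is a $\Gamma$-invariant transition kernel, reversible with respect to $\pi$, and $q^{(j)}(x,x)=a_j(x)$. Also, $\pi$ satisfies \eqref{eq:modular}. Define $S_i$, $Y_i$, $M_n$, $g$ and $Q$ as in Section \ref{sec:proof}, with $\pi$ in place of $m$.

\begin{proof}[Proof of Theorem \ref{thm:quasi}]
We first check Lemma \ref{lem:green}, now with $A:=\max_y g(y,y)$. Choose $x$ in the orbit of $o$ with $\pi(x)>1$, and $k$ with $q^{(k)}(o,x)>0$. Write $A_N:=g_N(o,o)=g_N(x,x)$. As before, $g_N(y,o)\le A_N$ for all $y$, and $g_N(x,o)\le A_N/\pi(x)$. Conditioning on the first $k$ steps gives
\[
A_N\le k+\theta A_N,\qquad\theta:=1-q^{(k)}(o,x)\big(1-1/\pi(x)\big)<1 .
\]
So the chain is transient, and $A<\infty$ because there are finitely many orbits. For every $y$, reversibility gives $g(y,o)=g(o,y)/\pi(y)\le A/\pi(y)$.

The proofs of Lemma \ref{lem:tail} and of the first two inequalities in \eqref{eq:final} now apply unchanged, with $a_j(o)$ in place of $a_j$. It remains to show that $\EE[e^{-M_n}]\preceq n^{-1/2}$.

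The drift $D(x):=\sum_yq(x,y)\log\big(\pi(y)/\pi(x)\big)$ depends only on the orbit of $x$, and the orbit of $S_i$ is a finite irreducible Markov chain. Solving the Poisson equation for this chain gives a constant $\mu$ and a $\Gamma$-invariant function $\chi$ with $\chi-Q\chi=D-\mu$ and $\chi(o)=0$. Put $\psi:=\log\pi+\chi$. Then $\psi(S_i)-\mu i$ is a martingale with bounded increments, and it equals $-\mu j$ at time $j$ on the event $\{S_j=o\}$. If $\mu\neq0$, Azuma's inequality would make $a_j(o)$ decay exponentially, contrary to the definition of $\rho$. So $\mu=0$.

Write $\EE_x$ for expectation when the chain starts at $x$. Since $\psi(S_i)$ is a martingale, the quantity $\EE_x[(\psi(S_\ell)-\psi(x))^2]$ is nondecreasing in $\ell$. By \eqref{eq:modular}, it depends on $x$ only through its orbit, and $\psi$ is not constant. So for some $\ell$ it is bounded below by a positive constant, uniformly in $x$. Lemma \ref{lem:max} thus applies to $W_i:=\psi(S_{\ell i})$. Since $M_n\ge W^*_{\lfloor n/\ell\rfloor}-\max|\chi|$, we conclude that $\EE[e^{-M_n}]\preceq n^{-1/2}$.
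\end{proof}

\end{document}
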